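\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Qloc}{{\rm(Q$_{\rm loc}$)}}

\begin{document}
\title[Limits of energy functionals]
{Limits of energy functionals\\ under a lower bound of Ricci curvature}
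\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuwae and Shioya conjectured that, for closed manifolds converging under a lower bound of Ricci curvature, the variational limit of the energy of maps into $Y$ depends only on the limit space and on $Y$. We show that this fails for every closed Riemannian manifold $Y$ whose fundamental group has torsion. It holds, with arbitrary collapsing, if the group is torsion-free and has at most quadratic Dehn function. More generally, we treat compact geodesic targets whose universal cover satisfies a quadratic isoperimetric inequality. Every limit functional is then the Korevaar-Schoen energy plus a defect caused by the branching of the lifts of the map. For one and the same map, the defect can be zero, finite and positive, or infinite. We apply this to the convergence of energy minimizers with prescribed action on the fundamental group.
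\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M_i$ be closed $n$-dimensional Riemannian manifolds with Ricci curvature $\ge -(n-1)$ and bounded diameter, converging to a space $M$ in the measured Gromov-Hausdorff topology. Let $E_i$ be the Korevaar-Schoen energy \cite{KoS} of maps from $M_i$ to a metric space $Y$. For $Y=\R$, the functionals $E_i$ converge to the Dirichlet energy of $M$. This is the variational form \cite{KS03} of the theorem of Cheeger and Colding \cite{CC} that settled Fukaya's conjecture \cite{Fk} on eigenvalues. Kuwae and Shioya \cite{KS} developed a nonlinear theory. They proved that $\{E_i\}$ always has a compactly convergent subsequence, and they closed their paper with the conjecture that the limit is determined by $M$ and $Y$. The purpose of the present paper is to show that the answer is governed by the torsion of $\pi_1(Y)$. In particular we prove the following (see Corollary \ref{cor:dich}).

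\begin{quote}
\emph{Let $Y$ be a closed Riemannian manifold whose fundamental group has at most quadratic Dehn function. The conjecture of Kuwae and Shioya holds for $Y$ if and only if $\pi_1(Y)$ is torsion-free.}
\end{quote}

The assumption on the Dehn function is satisfied by finite, abelian, hyperbolic and $\mathrm{CAT}(0)$ groups. It is not needed for the `only if' part. We do not know whether it is needed for the `if' part. We impose no curvature condition on $Y$, and the $M_i$ may collapse. In \cite{KS} the targets are also allowed to move in the Gromov-Hausdorff topology. Some restriction is then clearly necessary, as one sees by replacing $Y$ with finite nets (see \cite{BKS} for a study of network targets). We therefore keep $Y$ fixed.

The simplest counterexample is as follows. Let $J(z_1,z_2)=(-\bar z_2,\bar z_1)$ act on $S^4\subset\C^2\times\R$, and put $M=S^4/\langle J\rangle$. The Hopf map induces a finite energy map $u:M\to\R P^2$, which does not lift to $S^2$. The two singular points of $M$ can be resolved with bounded Ricci curvature in two ways. One resolution fibers over $\R P^2$, and the projections converge to $u$. The other is simply connected. On it every map of finite energy lifts to $S^2$, so no sequence of bounded energy converges to $u$. If we alternate the two resolutions, then $E_i$ has no $\Gamma$-limit. Thus the last corollary of \cite{KS}, which asserts convergence for all complete Riemannian targets on the basis of \cite{Ka}, needs an additional hypothesis.

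Let us describe the limit in general. We allow $Y$ to be any compact geodesic space whose universal cover $\tY$ satisfies a quadratic isoperimetric inequality. Denote by $E$ the energy of maps from $M$ to $Y$. The \emph{branch set} of a Sobolev map $u:M\to Y$ is the set of points near which $u$ has no Sobolev lift to $\tY$. Off this set, the local lifts form a principal $\pi_1(Y)$-bundle. We prove that any $\Gamma$-limit $F$ of $\{E_i\}$ satisfies $F\ge E$ and has the following properties (see Theorem \ref{thm:main}).
\begin{enumerate}
\item If the branch set of $u$ is empty, then $F(u)=E(u)$.
\item If it is nonempty and $\pi_1(Y)$ is torsion-free, then $F(u)=+\infty$.
\item The \emph{defect} $F-E$ takes the same value on two maps whose bundles are isomorphic and whose lifts are at bounded distance.
\end{enumerate}
In Section \ref{sec:torsion} we show that finite positive defects do occur (see Theorem \ref{thm:ex}). They come from vortices, similar to those of \cite{BBH}, along surfaces that shrink to points in the limit.

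The lower estimate for $F$ is obtained in Section \ref{sec:lower}. The energy of a map on $M_i$ controls the length of the shortest loop at each point whose image is not contractible. In particular, a very short loop must be sent to a torsion element. The counting argument behind this is in the spirit of Anderson \cite{An}.

The upper estimate is the main difficulty. Under a lower bound of Ricci curvature there is in general no fibration $M_i\to M$ with which $u$ could be composed. We first construct approximations of $u$ on $M_i$ with values in a Banach space. They have the correct energy and lie in $\tY$ off a set of small measure. We then push them into $\tY$, at a cost independent of the geometry of $M_i$ at small scales (see Theorem \ref{thm:proj}). This step combines two known ideas: the averaged singular projections of Hardt, Kinderlehrer and Lin \cite{HKL,HL}, and the extension of maps through the nerve of a Whitney covering, as in Lang and Schlichenmaier \cite{LS}.

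For real-valued functions, stability of the energy is known on general spaces with synthetic lower Ricci bounds \cite{GMS,AH}, and we use these results. For maps, Gigli and Tyulenev \cite{GT} constructed the Korevaar-Schoen energy on such spaces, and Honda and Sire \cite{HS} studied compactness of Sobolev maps between converging spaces. Sinaei \cite{Si} studied limits of harmonic maps under collapsing with bounded sectional curvature.

In Section \ref{sec:appl} we consider the least energy of maps inducing a given homomorphism $\pi_1(M_i)\to\pi_1(Y)$, as in \cite{SY,Wh}. We arrange these numbers in increasing order, like eigenvalues, and prove that they converge whenever $\pi_1(Y)$ is torsion-free (see Theorem \ref{thm:spec}).

\section{Preliminaries for Sobolev maps on Ricci limit spaces}

\subsection{Convergence of the domains}

Fix $n\ge2$ and $D>0$. Let $\cM$ be the family of closed connected $n$-dimensional Riemannian manifolds with Ricci curvature $\ge-(n-1)$ and diameter $\le D$, each with its normalized volume measure. Let $(M_i,m_i)\in\cM$ converge to $(M,m)$. We embed all these spaces isometrically in a compact metric space $W$, so that $M_i\to M$ in the Hausdorff sense and $m_i\to m$ weakly. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$, $D$ and the target. For a ball $B$, we write $tB$ for the concentric ball with $t$ times the radius.

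\begin{defn}[Convergence of maps]
Measurable maps $f_i$ from $M_i$ to a Polish space $T$ \emph{converge} to $f:M\to T$ if $(\mathrm{id},f_i)_*m_i\to(\mathrm{id},f)_*m$ weakly on $W\times T$.
\end{defn}

For compact $T$ this is the $L^2$-convergence of \cite{KS}. It is preserved by forming pairs of maps and by composing with continuous maps. We use the following known facts. For (R1) see \cite{CC}, and for (R2) and (R3) see \cite{GMS,AH}.
\begin{itemize}
\item[(R1)] $M$ is geodesic and doubling and supports a Poincar\'e inequality. The gradients of Sobolev functions lie at almost every point in a Euclidean space of dimension $\le n$. Almost all of $M$ is covered by countably many compact sets $A$, each having a $2$-bi-Lipschitz embedding $b:A\to\R^k$, $k\le n$, such that $b_*(m|_A)$ is absolutely continuous.
\item[(R2)] A sequence bounded in $W^{1,2}(M_i)$ has a subsequence converging to a function in $W^{1,2}(M)$, with convergence of the $L^2$-norms.
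\item[(R3)] Let $H_t$ be the heat semigroup. If uniformly bounded maps $f_i:M_i\to\R^k$ converge to $f$ and $t>0$, then the $H_tf_i$ are uniformly Lipschitz and converge to $H_tf$. Their Gram matrices $(\langle\nabla H_tf_i^a,\nabla H_tf_i^b\rangle)_{a,b}$ converge to that of $H_tf$.
\end{itemize}
Letting $t=t_i\to0$ slowly in (R3), and using $\Lip H_tf\le e^{(n-1)t}\Lip f$, we obtain:
\begin{itemize}
\item[(R4)] For a Lipschitz map $b:W\to\R^k$ there are $b_i:M_i\to\R^k$ with $\Lip b_i\le C\Lip b$ and $\sup_{M_i}|b_i-b|\to0$, whose Gram matrices converge to that of $b|_M$.
\end{itemize}

\subsection{Energy}

Let $U$ be an open subset of $M$ or of a manifold, and $T$ a complete metric space. A measurable map $u:U\to T$ with separable image is \emph{Sobolev} if there is $g\in L^2(U)$ such that $\phi\circ u\in W^{1,2}(U)$ and $|\nabla(\phi\circ u)|\le g$ for every $1$-Lipschitz $\phi:T\to\R$. The least such $g$ is denoted by $|Du|$. We refer to \cite{HKST} for the equivalent definition by upper gradients, and for locality, lower semi-continuity and the Leibniz rule.

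On a complete $n$-manifold with Ricci curvature $\ge-(n-1)$, the segment inequality \cite{CC96} gives, for a ball $B$ of radius $r\le2$ and $p=1,2$,
\begin{equation}\label{eq:P}
\fint_B\fint_B d(u(x),u(y))^p\,dx\,dy\le Cr^p\fint_{2B}|Du|^p .
\end{equation}

For a Sobolev map $f=(f^1,\dots,f^k)$ into $\R^k$ put
\[
\Phi(f):=\Ex\max_a\langle\nabla f^a,G\rangle^2,
\]
where $G$ is a standard Gaussian tangent vector. This is a continuous function of the Gram matrix of $f$, and $|\Phi(f)^{1/2}-\Phi(f')^{1/2}|\le|\nabla(f-f')|$.

\begin{defn}[Energy]
The \emph{energy density} $e(u)$ is the essential supremum of $\Phi(\phi_1\circ u,\dots,\phi_k\circ u)$ over all finite families of $1$-Lipschitz functions $\phi_a$. For maps on $M$ we set $E(u):=\int e(u)\,dm$ if $u$ is Sobolev, and $E(u):=+\infty$ otherwise. The functional $E_i$ on $M_i$ is defined in the same way.
\end{defn}

We have $|Du|^2\le e(u)\le n|Du|^2$, and $e(u)=e(v)$ a.e.\ on $\{u=v\}$. The density $e(u)$ is the Gaussian mean of the square of the metric differential. Hence $E_i$ and $E$ are the energies of \cite{KoS,GT}, normalized so that $e(u)=|du|^2$ for Riemannian targets.

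Recall that $F$ is the \emph{$\Gamma$-limit} of $E_i$ if $F(u)\le\liminf_i E_i(u_i)$ whenever $u_i\to u$, and if every $u$ is the limit of a sequence with $E_i(u_i)\to F(u)$. The convergence is \emph{compact} if in addition every sequence of bounded energy has a convergent subsequence. For compact targets the last property always holds, and $\{E_i\}$ always has a $\Gamma$-convergent subsequence \cite[Section 6.2]{KS}.

\subsection{Targets and lifts}

From now on $Y$ is a compact geodesic space with a simply connected covering $\tY$. We give $\tY$ the lifted length metric and fix $y_0\in\tY$. The deck group $\Pi=\pi_1(Y)$ acts properly and cocompactly, and there is $s>0$ with $d(y,\gamma y)\ge s$ for all $y\in\tY$ and $\gamma\ne1$. Consider the following conditions.
\begin{itemize}
\item[(Q)] There is a constant $Q$ such that every $L$-Lipschitz loop $S^1\to\tY$ extends to a continuous map $f$ on the closed unit disc which is Sobolev and satisfies $\int|Df|^2\le QL^2$.
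\item[\Qloc] For each $\ell<\infty$, the same holds for all $L\le\ell$, with $Q$ depending on $\ell$.
\end{itemize}

\begin{rem}\label{rem:Q}
Every closed Riemannian manifold satisfies \Qloc. Indeed, short loops can be coned off, and up to $\Pi$ every $\ell$-Lipschitz loop is uniformly close to one of finitely many smooth loops. Condition (Q) holds whenever $\tY$ satisfies a quadratic isoperimetric inequality, by the energy filling inequality and the continuity of harmonic discs proved in \cite{LW}; see also \cite{LWY}. For a closed Riemannian manifold or a finite simplicial complex, this isoperimetric inequality means that $\Pi$ has at most quadratic Dehn function \cite[Section 1.2]{LWY}.
\end{rem}

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item On a connected open set, two locally Sobolev lifts to $\tY$ of the same map differ by an element of $\Pi$.
\item A Sobolev map from a manifold to $Y$ has a Sobolev lift near every point.
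\end{enumerate}
\end{lem}

For smooth targets this is known \cite{BC}.

\begin{proof}
(1): Let $v,v'$ be two lifts. For $\gamma\in\Pi$, the Sobolev function $\min\{d(v',\gamma v),s\}$ takes only the values $0$ and $s$, so it is constant. Since $\Pi$ is countable, one of these constants is $0$.

(2): We may assume that $u$ is defined on a Euclidean ball $B$ and has an upper gradient $g\in L^2$. Take $x,y,z$ independent and uniformly distributed in $B$. Divide the triangle $xyz$ into $4^j$ congruent triangles $T$, and let $g_T$ be the mean of $g$ over the three sides of $T$, each parametrized by $[0,1]$. A point with fixed barycentric coordinates has density at most $3^n/|B|$. Hence the family of all $g_T^2$ is uniformly integrable, and the probability that $g_T\ge t$ is $o(t^{-2})$ uniformly in $T$.

The length of $u(\partial T)$ is at most $3\cdot2^{-j}g_T\operatorname{diam}B$. So, with probability tending to $1$ as $j\to\infty$, all these $4^j$ loops are shorter than $s$ and have closed lifts. It follows that the image of the boundary of $xyz$ has a closed lift almost surely. Fix a generic $z$ and a point over $u(z)$, and define $v(x)$ by lifting $u$ along the segment $[z,x]$. Then $d(v(x),v(y))\le\int_{[x,y]}g$ for a.e.\ $(x,y)$, so $v$ is Sobolev.
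\end{proof}

Let $Z$ be the set of functions $f:\tY\to\R$ such that $f-d(y_0,\cdot)$ is bounded. It is an affine space over $\ell^\infty(\tY)$, whose norm we denote by $\|\cdot\|$, and $\Pi$ acts on it by affine isometries. We regard $\tY$ as a subset of $Z$ by the equivariant isometric embedding $y\mapsto d(y,\cdot)$. Lipschitz maps into $Z$ extend with the same constant, by McShane's formula in each coordinate.

A \emph{bundle} always means a principal $\Pi$-bundle. A \emph{section} of a bundle $P$ with values in $\tY$ or $Z$ is an equivariant map from $P$ to that space. In a trivialization it is an ordinary map. Quantities such as $|Dw|$, $e(w)$ and $\|w-w'\|$ are functions on the base. A $\tY$-valued section projects to a map into $Y$ with the same energy density.

\begin{defn}[Branch set]
For a Sobolev map $u:M\to Y$, let $\Omega(u)$ be the open set of points near which $u$ has a Sobolev lift. We call $S(u):=M\setminus\Omega(u)$ the \emph{branch set}, and say that $u$ is \emph{branched} if $S(u)\neq\emptyset$. By Lemma \ref{lem:lift}(1), the germs of lifts form a bundle $P(u)$ over $\Omega(u)$, with a tautological section $\tilde u:P(u)\to\tY$. Two Sobolev maps $u,v$ have the \emph{same type} if $S(u)=S(v)$ and there is an isomorphism $P(u)\cong P(v)$ under which $d(\tilde u,\tilde v)$ is essentially bounded.
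\end{defn}

The boundedness is automatic if $\Pi$ is finite. On a manifold no Sobolev map is branched.

\section{Short loops and the lower estimate}\label{sec:lower}

In Section \ref{ssec:sys} we show that the energy controls the short loops with nontrivial monodromy. In Section \ref{ssec:lim} we pass to the limit. Neither (Q) nor \Qloc\ is used here.

\subsection{Systole function}\label{ssec:sys}

\begin{defn}[Systole function]
Let $P$ be a bundle over $N\in\cM$, with the lifted Riemannian metric. Distinct components are at infinite distance. For $x\in N$ and a point $\hat x$ over it, put
\[
\delta(x):=\min\Bigl\{1,\ \inf_{\gamma\ne1}d(\hat x,\gamma\hat x)\Bigr\}.
\]
\end{defn}

The function $\delta$ is positive and $2$-Lipschitz, and $P$ is trivial over $B(x,\delta(x)/2)$.

\begin{lem}\label{lem:sys}
Let $u:N\to Y$ be Sobolev, $N\in\cM$, and let $\delta$ be the systole function of $P(u)$.
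\begin{enumerate}
\item For $0<a\le1$ we have
$\displaystyle\int_{\{\delta<a\}}\delta^{-2}\le C\int_{\{\delta<9a\}}|Du|^2$.
\item If $\Pi$ is torsion-free and $u$ has energy at most $\Lambda$, then $\delta$ is bounded below by a positive constant depending only on $n,D,Y,\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We first note that for $f\ge0$ on $N$ and $r\le4$,
\begin{equation}\label{eq:cov}
\fint_{B(\hat x,r)}f\le C\fint_{B(x,r)}f
\end{equation}
(compare the covering lemma of \cite{KW}). Indeed, let $k$ be the largest number of points of one fiber in $B(\hat x,r)$. By lifting paths, every fiber over $B(x,r)$ has at least $k$ points in $B(\hat x,3r)$. The Bishop-Gromov inequality gives $k\operatorname{vol}B(x,r)\le C\operatorname{vol}B(\hat x,r)$, and \eqref{eq:cov} follows.

Let $t\le1$ and $\hat B=B(\hat x,t)$. By \eqref{eq:P} and \eqref{eq:cov} there is $y\in\tY$ with $\fint_{2\hat B}d(\tilde u,y)\le Ct\fint_{B(x,4t)}|Du|$. If $d(\hat x,\gamma\hat x)\le t$, then $\gamma\hat B\subset2\hat B$, and equivariance gives
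\begin{equation}\label{eq:disp}
d(y,\gamma y)\le\fint_{\gamma\hat B}d(\tilde u,y)+\fint_{\hat B}d(\tilde u,y)\le Ct\fint_{B(x,4t)}|Du| .
\end{equation}

(1): If $\delta(x)<a$, take $t=\delta(x)$ and $\gamma\neq 1$ realizing it. The left side of \eqref{eq:disp} is at least $s$, and $B(x,4t)\subset\{\delta<9a\}$. Hence $\delta(x)^{-1}$ is at most $C$ times the maximal function of $|Du|1_{\{\delta<9a\}}$ at $x$. The maximal theorem gives (1).

(2): Take $t=1$. The right side of \eqref{eq:disp} is at most $C\sqrt\Lambda$. Since $\Pi$ acts properly and cocompactly on $\tY$, at most $k=k(n,D,Y,\Lambda)$ elements satisfy $d(\hat x,\gamma\hat x)\le1$. If $d(\hat x,\gamma\hat x)\le1/k$, then $1,\gamma,\dots,\gamma^k$ all satisfy this inequality. So $\gamma$ has finite order, and $\gamma=1$.
\end{proof}

\subsection{Limits of energy measures and bundles}\label{ssec:lim}

Let $u_i:M_i\to Y$ have bounded energy and converge to $u$. Extend the systole function $\delta_i$ of $P(u_i)$ to a $2$-Lipschitz function $W\to[0,1]$. After passing to a subsequence we have
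\begin{equation}\label{eq:sub}
\delta_i\to\delta\ \text{ uniformly on }W,\qquad e(u_i)\,m_i\to\mu\ \text{ weakly},
\end{equation}
where $\mu$ is a finite measure on $M$.

\begin{lem}\label{lem:lsc}
The map $u$ is Sobolev and $\mu\ge e(u)\,m$.
\end{lem}

\begin{proof}
Take $1$-Lipschitz functions $\phi_1,\dots,\phi_k$ on $Y$, and put $f_i=(\phi_a\circ u_i)_a$ and $f=(\phi_a\circ u)_a$. On $M_i$, the differential of $H_tf_i$ is the expectation of $df_i\circ\Theta_t$, where $\Theta_t$ is the damped parallel transport along Brownian motion, and $\|\Theta_t\|\le e^{(n-1)t}$ (see \cite{EL}; the formula passes from smooth to Sobolev functions by density). If $A$ is a linear contraction, then a standard Gaussian vector is distributed as $AG$ plus an independent centered Gaussian vector. By Jensen's inequality, $\Ex\,\nu(AG)^2\le\Ex\,\nu(G)^2$ for every seminorm $\nu$. Therefore
\[
\Phi(H_tf_i)\le e^{2(n-1)t}H_t(\Phi(f_i))\le e^{2(n-1)t}H_t(e(u_i)).
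\]
Let $\chi\ge0$ be Lipschitz on $W$. On $M_i$ we have $|H_t\chi-\chi|\le C\sqrt t\Lip\chi$ for $t\le1$. Integrating against $\chi$ and using (R3), we obtain
\[
\int\chi\,\Phi(H_tf)\,dm\le e^{2(n-1)t}\int(\chi+C\sqrt t\Lip\chi)\,d\mu .
\]
By (R2), $f$ is Sobolev, so $H_tf\to f$ in $W^{1,2}$ as $t\to0$. Thus $\Phi(f)\,m\le\mu$. Since $\Phi$ increases when the family $\{\phi_a\}$ is enlarged, the lemma follows by monotone convergence.
\end{proof}

To compare bundles over $M$ and $M_i$ we extend them to $W$. Let $P$ be a bundle over an open set $\Omega\subset M$, and let $K\subset\Omega$ be compact. Choose a small $r>0$, a finite $r$-dense set $\{x_\alpha\}$ in $K$, and trivializations of $P$ over the balls $B_M(x_\alpha,10r)\subset\Omega$. If $d(x_\alpha,x_\beta)<4r$, the transition function is a constant $g_{\alpha\beta}\in\Pi$ on the connected set $B_M(x_\alpha,6r)$. Evaluating at $x_\alpha$ shows that these constants satisfy the cocycle condition.

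\begin{defn}[Extension of a bundle]\label{def:ext}
The bundle $\cP$ over $U=\bigcup_\alpha B_W(x_\alpha,2r)$ defined by $\{g_{\alpha\beta}\}$ is called an \emph{extension of $P$ near $K$}. The balls $B_W(x_\alpha,2r)$ are its \emph{charts}.
\end{defn}

Over $U\cap M$ we have $\cP=P$.

\begin{lem}\label{lem:bundle}
Assume \eqref{eq:sub}. Then $\int\delta^{-2}dm<\infty$, and $\delta=0$ on $S(u)$. For each compact $K\subset M\cap\{\delta>0\}$ there are an extension $\cP\to U$ of $P(u)$ near $K$ and, along a subsequence, isomorphisms $P(u_i)\cong\cP$ over $U\cap M_i$, such that
\begin{equation}\label{eq:L2}
\limsup_i\int_T\|z-\tilde u_i\|^2dm_i\le\int_T\|z-\tilde u\|^2dm
\end{equation}
for every compact $T\subset U$ and every continuous $Z$-valued section $z$ of $\cP$ over $T$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sys}(1), $\int\delta_i^{-2}dm_i$ is bounded. This gives the first assertion.

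Put $r=10^{-3}\min_K\delta$, choose $x_\alpha$ as above, and let $M_i\ni x_{\alpha,i}\to x_\alpha$. For large $i$, the map $u_i$ has a lift $v_{\alpha,i}$ on $B(x_{\alpha,i},100r)$. By \eqref{eq:P} and cocompactness, we can choose it so that $d(v_{\alpha,i},y_0)$ is bounded in $L^2(B(x_{\alpha,i},50r))$. Apply (R2) to the products of a cut-off function with $d(v_{\alpha,i},y)$, for $y$ in a countable dense subset of $\tY$. Since $\tY$ is proper, a subsequence of $v_{\alpha,i}$ converges on $B_W(x_\alpha,20r)$ to a map $v_\alpha$, and $d(v_{\alpha,i},y_0)^2$ is uniformly integrable there. The map $v_\alpha$ lifts $u$. Its compositions with $1$-Lipschitz functions are Sobolev by (R2), with gradient at most $|Du|$ by locality. So $v_\alpha$ is a Sobolev lift, and $K\subset\Omega(u)$. As $K$ is arbitrary, $\delta=0$ on $S(u)$.

If $d(x_\alpha,x_\beta)<4r$, then $v_{\alpha,i}=g_{\alpha\beta,i}v_{\beta,i}$ on $B(x_{\alpha,i},7r)$ for some $g_{\alpha\beta,i}\in\Pi$. The $L^2$-bounds confine $g_{\alpha\beta,i}$ to a finite set. Along a subsequence it is a constant $g_{\alpha\beta}$, and then $v_\alpha=g_{\alpha\beta}v_\beta$. Thus $P(u_i)$ and $P(u)$ are given by the same cocycle. Finally, \eqref{eq:L2} follows from the convergence and the uniform integrability.
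\end{proof}

\section{Projection onto the universal cover}

The aim of this section is to turn a $Z$-valued section into a $\tY$-valued one, with an estimate that is uniform over $\cM$.

Let $P$ be a bundle over $N\in\cM$ with systole function $\delta$. In this section $m$ is the measure of $N$. Let $w$ be a $Z$-valued Sobolev section, and put $h:=\dist(w,\tY)$. Let $O(w)$ be the union of all open balls $B=B(x,t)$ such that
\[
t\le\delta(x)/100\quad\text{and}\quad m(B\cap\{h>0\})>c_0\,m(B),
\]
where $c_0=c_0(n,D)\in(0,1)$ is fixed in Claim \ref{clm:pts} below. On each of these balls $\delta$ varies by a factor less than $1.1$. The maximal theorem gives $m(O(w))\le Cm(\{h>0\})$. By the density theorem, $h=0$ a.e.\ off $O(w)$.

\begin{thm}\label{thm:proj}
Assume {\rm(Q)}. There is a $\tY$-valued Sobolev section $w'$ of $P$ such that $w'=w$ a.e.\ off $O(w)$ and
\[
\int_{O(w)}|Dw'|^2\le C\int_{O(w)}\bigl(|Dw|^2+h^2\delta^{-2}\bigr).
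\]
If $h\le\ell$ and $w$ oscillates by at most $\ell$ on each unit ball of $P$, then the same holds under \Qloc, with $C$ depending also on $\ell$.
\end{thm}

We first put (Q) into a form that survives composition with an arbitrary Lipschitz map.

\begin{lem}\label{lem:disc}
Assume {\rm(Q)}, or \Qloc\ together with a bound on $L$. Let $T$ be the standard $2$-simplex, and let $\partial T\to\tY$ be an $L$-Lipschitz loop through a point $y$. Let $\tau$ be uniformly distributed in the disc $\{|\tau|\le1/2\}$. There are continuous extensions $f_\tau:T\to\tY$ of the loop, $CL$-Lipschitz near $\partial T$, with upper gradients $g_\tau$, such that for every $\xi\in T$,
\[
\Ex\bigl[g_\tau(\xi)^2+d(f_\tau(\xi),y)^2\bigr]\le CL^2 .
\]
\end{lem}

\begin{proof}
Identify $T$ with the disc $\{|\xi|\le4\}$ by a bi-Lipschitz map. Transfer the loop radially to the unit circle, fill it by a map $f$ as in (Q), and put $f(\xi)=f(\xi/|\xi|)$ for $|\xi|\ge1$. On the plane, $f$ has an upper gradient $g+CL$, where $g$ vanishes outside the unit disc and $\int g^2\le CL^2$. Since $d(f,y)\le CL$ outside the unit disc, the Poincar\'e inequality gives $\int_{\{|\xi|\le3\}}d(f,y)^2\le CL^2$.

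Take a $1$-Lipschitz function $\eta$ with values in $[0,1]$, equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. Put $f_\tau(\xi)=f(\xi+\eta(\xi)\tau)$. If $\xi+\eta(\xi)\tau$ is in the unit disc, then $\eta(\xi)=1$. Hence $g_\tau(\xi)=C(g(\xi+\tau)+L)$ is an upper gradient of $f_\tau$. Integration in $\tau$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Write $O=O(w)$ and
\[
\rho:=10^{-3}\min\{\dist(\cdot,N\setminus O),\ \delta\}.
\]
This function is $(1/500)$-Lipschitz. Take a maximal family of points $x_j\in O$ for which the balls $B(x_j,\rho_j/3)$ are disjoint, where $\rho_j=\rho(x_j)$. The balls $B_j=B(x_j,\rho_j)$ cover $O$. Each $100B_j$ lies in $O$, the bundle is trivial over it, and $|\rho-\rho_j|\le\rho_j/5$ on it. By doubling, $100B_j$ meets at most $C$ of the balls $100B_k$. Put
\[
a_j:=\fint_{20B_j}\bigl(|Dw|^2+h^2\delta^{-2}\bigr),\qquad
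I:=\int_O\bigl(|Dw|^2+h^2\delta^{-2}\bigr).
\]
Then $\sum_ja_j\,m(B_j)\le CI<\infty$.

\begin{clm}\label{clm:pts}
In a trivialization over $100B_j$ there is $y_j\in\tY$ with $\fint_{10B_j}\|w-y_j\|^2\le C\rho_j^2a_j$.
\end{clm}

\begin{proof}
By \eqref{eq:P}, the points $x'\in10B_j$ with $\fint_{10B_j}\|w-w(x')\|^2\le C\rho_j^2a_j$ fill at least two thirds of $10B_j$. Put $d_j=\dist(x_j,N\setminus O)$.

Suppose $d_j\le\delta(x_j)/200$. The ball $B(x_j,2d_j)=2000B_j$ is not contained in $O$, so the density of $\{h>0\}$ in it is at most $c_0$. We choose $c_0$ so small that, by doubling, $h=0$ on at least half of $10B_j$.

Suppose $d_j>\delta(x_j)/200$. Then $\delta\le C\rho_j$ on $20B_j$, so $h^2\le C\rho_j^2a_j$ on at least half of $10B_j$.

In either case some $x'$ as above satisfies $h(x')^2\le C\rho_j^2a_j$. Take for $y_j$ a point of $\tY$ nearest to $w(x')$.
\end{proof}

Lift all the balls to $P$, and assign the points $y_j$ to the lifted balls equivariantly. We keep the same notation for the lifts. Write $k\sim j$ if $2B_k$ meets $B_j$. In this case $B_j\subset10B_k$, so the claim gives
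\[
d(y_j,y_k)\le L_j:=C\rho_j\Bigl(\sum_{l\sim j}a_l\Bigr)^{1/2}.
\]
Let $\cN$ be the $2$-skeleton of the nerve of the lifted balls $2B_j$. The vertices of a simplex lie over distinct indices downstairs, so $\Pi$ acts freely on the set of simplices. Define equivariant maps $f_\tau:\cN\to\tY$ by sending the vertices to the $y_j$, the edges to minimizing geodesics, and the triangles to the fillings of Lemma \ref{lem:disc}. In the situation of the last sentence of the theorem all these geodesics have length at most $3\ell$, so \Qloc\ suffices. On the subcomplex $\cN_j$ spanned by $\{k\mid k\sim j\}$, the map $f_\tau$ has an upper gradient $g_{j,\tau}$ with
\begin{equation}\label{eq:skel}
\Ex\bigl[g_{j,\tau}(\xi)^2+d(f_\tau(\xi),y_j)^2\bigr]\le CL_j^2\qquad(\xi\in\cN_j).
\end{equation}

We next construct a random map into $\cN$. For each index $j$ downstairs take $\omega_j$ uniformly distributed in $[1,2]$, independently of each other and of $\tau$. Use the same $\omega_j$ for all lifts of $B_j$, and put
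\[
t_j(x):=\omega_j\bigl(2-d(x,x_j)/\rho_j\bigr)_+ .
\]
Let $t^{(1)}(x)\ge t^{(2)}(x)\ge\cdots$ be these numbers in decreasing order, completed by zeros, and let $\Delta:=t^{(1)}-t^{(4)}$. Over $O$ we have $t^{(1)}\ge1$. Where $\Delta>0$, let $\Psi(x)\in\cN$ be the point whose barycentric coordinates are proportional to $(t_j(x)-t^{(4)}(x))_+$. At most three of these numbers are nonzero, and their sum is at least $\Delta$. The map $\Psi$ is equivariant. On $B_j\cap\{\Delta>0\}$ it takes values in $\cN_j$ and has local Lipschitz constant at most $C/(\rho_j\Delta)$.

\begin{clm}\label{clm:gap}
We have $\Ex\,\Delta(x)^{-2}\le C$ for every $x\in O$.
\end{clm}

\begin{proof}
Suppose $\Delta(x)<\epsilon\le1/2$. Then four of the $t_j(x)$ exceed $1/2$ and lie within $\epsilon$ of each other. A variable $t_j(x)$ that can exceed $1/2$ has density at most $4$. These variables are independent, and there are at most $C$ of them. So the event has probability at most $C\epsilon^3$, which proves the claim.
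\end{proof}

In particular $1/\Delta\in L^2_{\rm loc}(O)$ almost surely. Since $\Delta$ is locally Lipschitz, $1/\Delta$ has infinite integral along every nonconstant rectifiable curve in $O$ that meets $\{\Delta=0\}$. These curves therefore form a family of modulus zero. Thus $w':=f_\tau\circ\Psi$ has on $B_j$ the weak upper gradient $Cg_{j,\tau}(\Psi)/(\rho_j\Delta)$. We take the expectation first in $\tau$, by \eqref{eq:skel}, and then in $\omega$, by Claim \ref{clm:gap}. Using also Claim \ref{clm:pts}, we obtain
\[
\Ex\int_O\bigl(|Dw'|^2+\rho^{-2}\|w'-w\|^2\bigr)\le C\sum_j\rho_j^{-2}L_j^2\,m(B_j)\le CI .
\]
Fix $\omega$ and $\tau$ for which the integral is at most $CI$, and put $w'=w$ off $O$.

It remains to see that $w'$ is Sobolev across $\partial O$. Let $\chi_k=\min\{1,(k\dist(\cdot,N\setminus O)-1)_+\}$, so that $|\nabla\chi_k|\le1/\rho$ on $O$. By the last estimate, the Sobolev sections $w+\chi_k(w'-w)$ have bounded energy and converge to $w'$ in $L^2$. Hence $w'$ is Sobolev.
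\end{proof}

\section{Identification of the limit functional}

We state the main theorem in Section \ref{ssec:main}. The approximation with sharp energy is constructed in Section \ref{ssec:approx}, and it is combined with Theorem \ref{thm:proj} in Section \ref{ssec:proof}.

\subsection{Main theorem}\label{ssec:main}

\begin{thm}\label{thm:main}
Suppose that the energies $E_i$ of maps $M_i\to Y$ $\Gamma$-converge to $F$.
\begin{enumerate}
\item We have $F\ge E$.
\item If $F(u)<\infty$ and $u$ is branched, then $\Pi$ has torsion and $\dist(\cdot,S(u))^{-1}\in L^2(M)$.
\item Under {\rm(Q)}, $F(u)=E(u)$ for every unbranched Sobolev map $u$. Under \Qloc, this holds for every continuous Sobolev map.
\item Under {\rm(Q)}, $F(u)-E(u)=F(v)-E(v)$ whenever $u$ and $v$ have the same type.
\end{enumerate}
\end{thm}

Since every subsequence of $\{E_i\}$ has a compactly convergent subsequence, we obtain:

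\begin{cor}\label{cor:tf}
Assume {\rm(Q)} and that $\pi_1(Y)$ is torsion-free. For any sequence $\cM\ni M_i\to M$, the energies $E_i$ compactly converge to the functional equal to $E$ on the unbranched Sobolev maps and to $+\infty$ elsewhere. In particular, the limit depends only on $M$ and $Y$.
\end{cor}

\subsection{Approximation with sharp energy}\label{ssec:approx}

Let $P$ be a bundle over an open set $\Omega\subset M$, and $v$ a $\tY$-valued locally Sobolev section. Let $\cP$ be an extension of $P$ near a compact set $K$, with $r$ as in Definition \ref{def:ext}. Put $V:=\{x\in W\mid\dist(x,K)\le r/2\}$.

\begin{prop}\label{prop:approx}
For any $\epsilon\in(0,1)$ there are a number $\lambda\ge1$, a Lipschitz $Z$-valued section $z$ of $\cP$ near $V$, and, for large $i$, Lipschitz $Z$-valued sections $z_i$ of $\cP$ near $V\cap M_i$ in $M_i$, such that:
\begin{enumerate}
\item $\int_V\|z-v\|^2dm\le\epsilon$ and $\|z_i-z\|\le\epsilon$;
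\item $|Dz_i|+\dist(z_i,\tY)\le\lambda$ and $\limsup_i\lambda^2m_i(V\cap\{z_i\notin\tY\})\le\epsilon$;
\item $\limsup_i\int_Te(z_i)\,dm_i\le\int_Te(v)\,dm+\epsilon$ for every closed $T\subset V$.
\end{enumerate}
If $v$ is locally bounded, the $z_i$ can be taken to be bounded in each chart, independently of $\epsilon$ and $i$.
\end{prop}

\begin{proof}
In this proof $C$ may depend on the charts. It suffices to obtain the estimates with $C\epsilon$ in place of $\epsilon$.

Let $v_\alpha$ represent $v$ in the $\alpha$th chart. By the pointwise inequality for Sobolev maps \cite{HKST}, there is $g\in L^2(M)$, with values in $[0,+\infty]$, such that
\[
d(v_\alpha(x),v_\alpha(y))\le d(x,y)(g(x)+g(y)),\qquad d(v_\alpha(x),y_0)\le g(x)
\]
for all $\alpha$ and $x,y\in B_M(x_\alpha,2r)$. Choose $\lambda_0\ge1$ large and a compact set $A\subset V\cap\{g\le\lambda_0\}$ with
\[
\int_{V\setminus A}(\lambda_0^2+g^2)\,dm\le\epsilon .
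\]
Extend each $v_\alpha$ from $A\cap B_M(x_\alpha,2r)$ to a $2\lambda_0$-Lipschitz map $W\to Z$ at distance at most $C\lambda_0$ from $y_0$. If $v$ is locally bounded, truncate each coordinate so that this distance is bounded independently of $\lambda_0$. Patch these maps together by a fixed Lipschitz partition of unity subordinate to the charts. We obtain a section $z$ near $V$ that equals $v$ on $A$. In each chart it is $C\lambda_0$-Lipschitz and within $C\lambda_0$ of $y_0$. This gives the first half of (1).

\begin{clm}\label{clm:norm}
There are finitely many disjoint compact sets $A_j\subset A$, each inside a chart, with $\lambda_0^2\,m(A\setminus\bigcup_jA_j)\le\epsilon$, together with $C$-Lipschitz maps $b_j:W\to\R^{k_j}$ and norms $\nu_j\le C\lambda_0|\cdot|$ on $\R^{k_j}$, such that $(b_j)_*(m|_{A_j})$ is absolutely continuous and
\begin{align*}
d(v(x),v(y))&\le\nu_j(b_j(x)-b_j(y))&&\text{for }x,y\in A_j,\\
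\Ex\,\nu_j(db_j(G))^2&\le e(v)+\epsilon&&\text{a.e.\ on }A_j .
\end{align*}
\end{clm}

\begin{proof}
By (R1) it suffices to treat a compact set $A'\subset A$ inside a chart, with an embedding $b$ as in (R1). Extend $b$ to a $C$-Lipschitz map on $W$, and $v\circ b^{-1}$ to a $C\lambda_0$-Lipschitz map $f:\R^k\to Z$. By \cite{Ki,AK}, at a.e.\ $\xi$ there is a seminorm $p_\xi$ with
\[
\|f(\xi')-f(\xi)\|=p_\xi(\xi'-\xi)+o(|\xi'-\xi|),
\]
and $p_\xi=\sup_a|d(\phi_a\circ f)_\xi|$ for a countable family of $1$-Lipschitz functions $\phi_a$. The chain rule and the absolute continuity of $b_*(m|_{A'})$ give $\Ex\,p_{b(x)}(db(G))^2\le e(v)(x)$ a.e.\ on $A'$.

Let $\eta>0$. By Egorov's theorem, up to a set of arbitrarily small measure, $A'$ is a finite disjoint union of small compact sets $A_j$ with the following property. On $b(A_j)$ the remainder above is at most $\eta|\xi'-\xi|$, and $|p_\xi-p_j|\le\eta|\cdot|$ for a fixed seminorm $p_j$. Then $\nu_j=p_j+2\eta|\cdot|$ and $b_j=b$ work if $\eta$ is small.
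\end{proof}

By the claim there are $1$-Lipschitz maps $f_j:(\R^{k_j},\nu_j)\to Z$ with $f_j\circ b_j=v$ on $A_j$. Let $A_j^t$ be the closed $t$-neighborhood of $A_j$ in $W$. Choose $t\le\epsilon/\lambda_0$ so small that the sets $A_j^{2t}$ are disjoint and lie in their charts, and that $\lambda_0^2\sum_jm(A_j^t\setminus A_j)\le\epsilon$. Let $\eta_j$ be a $(1/t)$-Lipschitz cut-off function, equal to $1$ on $A_j^t$ and to $0$ off $A_j^{2t}$. Take $b_{j,i}\to b_j$ as in (R4). For vectors $\tau_{j,i}\in\R^{k_j}$ of length at most $t$, to be chosen below, put
\[
z_i:=z+\sum_j\eta_j\bigl(f_j(b_{j,i}+\tau_{j,i})-z\bigr).
\]
Since $f_j\circ b_j=z$ on $A_j$, the difference in parentheses has norm at most $C\lambda_0t$ on $A_j^{2t}\cap M_i$ for large $i$. This gives the rest of (1), the last assertion of the proposition, and the first half of (2) with $\lambda=C\lambda_0$.

On $A_j^t\cap M_i$ we have $z_i=f_j(b_{j,i}+\tau_{j,i})$, so that $e(z_i)\le\Ex\,\nu_j(db_{j,i}(G))^2$. The right side is a continuous function of the Gram matrix of $b_{j,i}$ and is at most $C\lambda_0^2$. Moreover,
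\begin{equation}\label{eq:rest}
\limsup_im_i\Bigl(V\setminus\bigcup_jA_j^t\Bigr)\le m\Bigl(V\setminus\bigcup_jA_j\Bigr)\le2\epsilon\lambda_0^{-2}.
\end{equation}
Thus (3) follows from (R4) and Claim \ref{clm:norm}.

It remains to choose $\tau_{j,i}$. For $t'\le t$, let $\theta_j(\xi)$ be the proportion of the ball $B(\xi,t')$ lying outside $b_j(A_j)$. This is a continuous function of $\xi$. By the density theorem and absolute continuity, we can fix $t'$ so that $\lambda_0^2\sum_j\int_{A_j}\theta_j(b_j)\,dm\le\epsilon$. By Fubini's theorem there is $\tau_{j,i}\in B(0,t')$ with
\[
m_i\bigl(A_j^t\cap\{b_{j,i}+\tau_{j,i}\notin b_j(A_j)\}\bigr)\le\int_{A_j^t}\theta_j(b_{j,i})\,dm_i .
\]
The sum over $j$ of the right sides has upper limit at most $2\epsilon\lambda_0^{-2}$. Since $f_j$ maps $b_j(A_j)$ into $\tY$, this and \eqref{eq:rest} give the second half of (2).
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}

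\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) follows from Lemma \ref{lem:lsc}.

(2): Take $u_i\to u$ with bounded energy and assume \eqref{eq:sub}. By Lemma \ref{lem:bundle}, $\delta\le2\dist(\cdot,S(u))$ and $\delta^{-1}\in L^2(M)$. Since $\delta$ has a zero in $M$, Lemma \ref{lem:sys}(2) shows that $\Pi$ has torsion.

(3): Apply Proposition \ref{prop:approx} to the section $\tilde u$, with $K=M$. For large $i$ we have $M_i\subset V$, and the systole function of $\cP|_{M_i}$ is at least $r':=\min\{r,1\}$. Theorem \ref{thm:proj} turns $z_i$ into a $\tY$-valued section $v_i$. It agrees with $z_i$ off a set of measure at most $Cm_i(\{z_i\notin\tY\})$, and
\[
\limsup_i\int e(v_i)\,dm_i\le E(u)+C(r')^{-2}\epsilon .
\]
If $u$ is continuous, then it is unbranched and $\tilde u$ is locally bounded. The last assertions of Proposition \ref{prop:approx} and Theorem \ref{thm:proj} then give the same estimate under \Qloc, with a constant independent of $\epsilon$.

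Now let $\epsilon=\epsilon_i\to0$ slowly. For each $\epsilon$ the section $z$ is continuous, so Proposition \ref{prop:approx}(1) and (2) show that the projections of $v_i$ to $Y$ converge to $u$. Hence $F(u)\le E(u)$.

(4): By symmetry it suffices to prove $F(v)\le E(v)+F(u)-E(u)$ when $F(u)<\infty$. Take $u_i\to u$ with $E_i(u_i)\to F(u)$, and assume \eqref{eq:sub}. The set $\{\delta=0\}$ is $m$-null by Lemma \ref{lem:bundle}. So Lemma \ref{lem:lsc} gives
\begin{equation}\label{eq:defect}
\mu(\{\delta=0\})\le F(u)-E(u).
\end{equation}
We regard $\tilde v$ as a section of $P(u)$ with $d(\tilde u,\tilde v)\le R<\infty$.

Fix a small $a>0$ and put $K=M\cap\{\delta\ge a/4\}$. Apply Lemma \ref{lem:bundle} to $K$, and then Proposition \ref{prop:approx} to $\tilde v$ and the resulting $\cP$. For large $i$ in the subsequence, $z_i$ is a section of $P(u_i)$ over $V\cap M_i$, and this set contains $M_i\cap\{\delta_i\ge a/3\}$. Put
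\[
w_i:=\tilde u_i+\chi(\delta_i)(z_i-\tilde u_i),\qquad\chi(t):=\min\{1,(t/a-1)_+\},
\]
and let $v_i$ be obtained from $w_i$ by Theorem \ref{thm:proj}.

We have $w_i=\tilde u_i$ on $\{\delta_i\le a\}$ and $w_i=z_i$ on $\{\delta_i\ge2a\}$. By the definition of $O(w_i)$ and the maximal theorem,
\[
O(w_i)\subset\{\delta_i>a/2\},\qquad
m_i\bigl(O(w_i)\cap\{\delta_i>4a\}\bigr)\le Cm_i\bigl(V\cap\{z_i\notin\tY\}\bigr).
\]
For large $i$, the set $M_i\cap\{a/2\le\delta_i\le4a\}$ lies in the compact set $T=V\cap\{a/3\le\delta\le5a\}$. On it we use $\dist(w_i,\tY)\le\|z_i-\tilde u_i\|$ and $|\nabla\chi(\delta_i)|\le2/a$. We obtain
\begin{align*}
\int e(v_i)\,dm_i\le{}&\int_{\{\delta_i<a/2\}}e(u_i)\,dm_i+\int_Ve(z_i)\,dm_i\\
&+C\int_T\bigl(e(u_i)+e(z_i)+a^{-2}\|z_i-\tilde u_i\|^2\bigr)dm_i\\
&+Ca^{-2}\lambda^2m_i\bigl(V\cap\{z_i\notin\tY\}\bigr),
\end{align*}
where $C$ is independent of $a$ and $\epsilon$. By Proposition \ref{prop:approx} and \eqref{eq:L2}, the upper limit of the right side is at most
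\[
\mu(\{\delta\le a\})+E(v)+C\mu(T)+C\int_T\bigl(e(v)+R^2\delta^{-2}\bigr)dm+Ca^{-2}\epsilon .
\]
Take $\epsilon=a^3$ and let $a\to0$. The set $T$ lies in $\{0<\delta\le5a\}$, which decreases to the empty set, and $\delta^{-2}$ is integrable. So the last expression tends to $\mu(\{\delta=0\})+E(v)$. Also $m(\{\delta\le5a\})\to0$. Choosing one large index $i$ for each $a$, we obtain as in (3) a subsequence along which the projections of $v_i$ converge to $v$. By \eqref{eq:defect}, $F(v)\le E(v)+F(u)-E(u)$.
\end{proof}

\section{Targets with torsion in the fundamental group}\label{sec:torsion}

In this section we assume \Qloc\ and that $\Pi$ has an element $\gamma$ of finite order $q\ge2$. Let $\sigma$ be multiplication by $e^{\pi\sqrt{-1}/q}$ on $\C^2$. It acts on $S^4\subset\C^2\times\R$, and we put $M:=S^4/\langle\sigma\rangle$. The sequences below have bounded diameter and two-sided bounds of Ricci curvature. After one fixed rescaling they lie in a class $\cM$.

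\begin{thm}\label{thm:ex}
There are a branched Sobolev map $u:M\to Y$ and a constant $C$ with the following properties, where $F$ denotes any subsequential $\Gamma$-limit of the energies.
\begin{enumerate}
\item For each $\kappa\in[0,+\infty]$ there is a sequence of closed $5$-manifolds converging to $M$ along which
\[
C^{-1}\kappa\le F(u)-E(u)\le C\kappa .
\]
For $\kappa=+\infty$, $F$ is infinite on all branched maps.
\item If $q=2$, there are two non-collapsing sequences of closed $4$-manifolds converging to $M$. Along the first, $F(u)=E(u)$. Along the second, $F$ is infinite on all branched maps.
\end{enumerate}
\end{thm}

Isometries of $M$ preserve the class of branched maps. So the limits for $\kappa=0$ and $\kappa=+\infty$ differ even up to isometry. Together with Corollary \ref{cor:tf} and Remark \ref{rem:Q}, this gives:

\begin{cor}\label{cor:dich}
Assume {\rm(Q)}. The limit of the energies depends only on the limit space and on $Y$, for all $n$ and $D$, if and only if $\pi_1(Y)$ is torsion-free. The `only if' part holds for every closed Riemannian manifold $Y$.
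\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
We first construct $u$. The point $z_0=q^{-1}\sum_{k=0}^{q-1}\gamma^ky_0\in Z$ is fixed by $\gamma$, so it is not in $\tY$. It defines a constant section of the bundle over $S^3/\langle\sigma\rangle$ with monodromy $\sigma\mapsto\gamma$. Theorem \ref{thm:proj} gives a Sobolev map $\phi:S^3\to\tY$ with $\phi\circ\sigma=\gamma\phi$. It is bounded, since only finitely many balls occur in its construction. The map $\hat u(x,t)=\phi(x/|x|)$ is Sobolev on $S^4$, and it descends to $u:M\to Y$.

Suppose that $u$ had a Sobolev lift near a pole. Its pull-back to $S^4$ would be $\sigma$-invariant. By Lemma \ref{lem:lift}(1), $\hat u$ would be $\sigma$-invariant near the pole, which is impossible as $\gamma$ acts freely. So $u$ is branched. From now on constants may depend on $\phi$.

We recall the resolution of the poles. Let $A$ be a Ricci-flat $4$-manifold that is asymptotically locally Euclidean of order $4$, with the same cone at infinity as the tangent cone at a pole. Scale $A$ by $\epsilon$ and glue it to the round metric by a radial cut-off on $\epsilon^{2/3}\le|x|\le2\epsilon^{2/3}$. On this annulus both metrics differ from the flat one by $O(\epsilon^{4/3})$, with first derivatives $O(\epsilon^{2/3})$ and second derivatives $O(1)$. Hence the Ricci curvature stays bounded as $\epsilon\to0$.

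Let $X_\epsilon$ be obtained in this way from $S^4/\{\pm1\}$ and two copies of the Eguchi-Hanson space \cite{EH}, which is the resolution of $\C^2/\{\pm1\}$. It is simply connected. Let $\Sigma$ be the union of the two exceptional spheres, and $\varrho=\dist(\cdot,\Sigma)$. The map $\sigma$ acts on $X_\epsilon$ as an isometry of order $q$. It fixes $\Sigma$, rotates the normal planes of $\Sigma$ by $2\pi/q$, and generates a free action elsewhere. The map $J(z_1,z_2)=(-\bar z_2,\bar z_1)$ acts as a free isometric involution, antipodal on each sphere. Uniformly in $\epsilon$,
\begin{equation}\label{eq:geom}
\begin{gathered}
d(x,\sigma^kx)\asymp\varrho(x)\quad(0<k<q),\qquad d(x,Jx)\asymp\varrho(x)+\epsilon,\\
\operatorname{vol}\{\varrho<t\}\asymp t^2\max\{\epsilon,t\}^2\quad(t\le1).
\end{gathered}
\end{equation}
Indeed, on $\{\varrho\le C\epsilon\}$ these follow by scaling, compactness and linearization along $\Sigma$. Outside this set the metric is uniformly bi-Lipschitz to the round one.

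(1): Choose $\epsilon_i\to0$ and $\eta_i\le\epsilon_i/2$ with $\epsilon_i^2\log(\epsilon_i/\eta_i)\to\kappa$. Let $M_i$ be the quotient of $X_{\epsilon_i}\times\R$ by the group generated by $\theta(x,t)=(\sigma x,t+\eta_i)$. Then $M_i\to M$, and $\theta$ generates $\pi_1(M_i)$. By \eqref{eq:geom}, for $\epsilon_i\le a\le1$,
\[
I_i(a):=\int_{\{\varrho<a\}}(\varrho+\eta_i)^{-2}dm_i\asymp\epsilon_i^2\log(\epsilon_i/\eta_i)+a^2 .
\]

For the lower bound, let $v$ be any branched map with $F(v)<\infty$. Take $v_i\to v$ with $E_i(v_i)\to F(v)$, and assume \eqref{eq:sub} for this sequence. By Lemma \ref{lem:bundle}, $P(v_i)$ is nontrivial for large $i$. Then $\theta$ has nontrivial monodromy, so $\delta_i\le2\varrho+\eta_i$. Lemma \ref{lem:sys}(1) gives
\[
\int_{\{\delta_i<9a\}}e(v_i)\,dm_i\ge cI_i(a/3)
\]
for large $i$. Letting $i\to\infty$ and then $a\to0$, we get $\mu(\{\delta=0\})\ge c\kappa$. Since $\{\delta=0\}$ is $m$-null, Lemma \ref{lem:lsc} gives $F(v)\ge E(v)+c\kappa$. In particular no such $v$ exists if $\kappa=+\infty$.

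For the upper bound, take the bundle over $M_i$ with monodromy $\theta\mapsto\gamma$. By \eqref{eq:geom}, its systole function is comparable to $\varrho+\eta_i$. Let $\chi$ be a radial $(1/a)$-Lipschitz cut-off function on $S^4$, equal to $0$ within distance $a$ of the poles and to $1$ beyond distance $2a$. For large $i$,
\[
w_i:=z_0+\chi\,(\hat u-z_0),
\]
taken constant along $\R$, is a section of this bundle. It satisfies the boundedness assumption of Theorem \ref{thm:proj} uniformly in $a$ and $i$, and $O(w_i)\subset\{\varrho<Ca\}$. The energy of $w_i$ on this set is at most $Ca^2$. So Theorem \ref{thm:proj} gives maps $M_i\to Y$ that agree with the pull-back of $u$ off $\{\varrho<Ca\}$ and have energy at most $E(u)+o(1)+Ca^2+CI_i(Ca)$. Letting $i\to\infty$ and then $a\to0$ gives $F(u)\le E(u)+C\kappa$.

(2): For $q=2$, both $\sigma$ and $J$ are orthogonal complex structures on $\R^4$. They are conjugate in $O(4)$, so we may identify $M$ with $S^4/\langle J\rangle$. The first sequence is $X_{\epsilon_i}/\langle J\rangle$. The bundle with monodromy $J\mapsto\gamma$ has systole function comparable to $\varrho+\epsilon_i$, and $\int_{\{\varrho<a\}}(\varrho+\epsilon_i)^{-2}dm_i\le Ca^2$. The proof of the upper bound in (1) therefore gives $F(u)=E(u)$.

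The map $(z_1,z_2)\mapsto(\sqrt{-1}z_1,-\sqrt{-1}z_2)$ is another orthogonal complex structure. Hence we may also resolve both poles of $M$ by the simply connected Ricci-flat space of type $A_3$, which is asymptotically locally Euclidean of order $4$ \cite{Kr}. This is the second sequence. Its members are simply connected, so all bundles over them are trivial. By Lemma \ref{lem:bundle}, no branched map is a limit of maps of bounded energy.
\end{proof}

\section{Application}\label{sec:appl}

For a bundle $P$ over the whole of $X=M_i$ or $X=M$, let $\cE(P)$ be the infimum of the energies of its $\tY$-valued Sobolev sections. Over a manifold, the isomorphism classes of bundles correspond to the conjugacy classes of homomorphisms $\pi_1(X)\to\pi_1(Y)$. For smooth $Y$, the minimizing sections are the harmonic maps with prescribed action on the fundamental group considered in \cite{SY,Wh}. For $k\ge1$, let $\cE_k(X)\in[0,+\infty]$ be the infimum of those $\Lambda$ for which at least $k$ isomorphism classes satisfy $\cE(P)\le\Lambda$.

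\begin{thm}\label{thm:spec}
Assume {\rm(Q)}, and let $\cM\ni M_i\to M$.
\begin{enumerate}
\item Let $P$ be a bundle over $M$ and $\cP$ an extension of it near $M$. Then $\cE(\cP|_{M_i})\to\cE(P)$. If this limit is finite, then along a subsequence the projections of minimizing sections of $\cP|_{M_i}$ converge to the projection of a minimizing section of $P$, and the energy measures converge weakly.
\item If $\pi_1(Y)$ is torsion-free, then $\cE_k(M_i)\to\cE_k(M)$ for every $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cP$ and $\cP'$ be extensions near $M$ of bundles $P$ and $P'$. We first show that for all large $i$,
\begin{equation}\label{eq:iso}
\cP|_{M_i}\cong\cP'|_{M_i}\quad\text{if and only if}\quad P\cong P' .
\end{equation}
Take $r$ so small that each ball $B_W(x,10r)$, $x\in M$, lies in a chart of $\cP$ and in a chart of $\cP'$. Take a finite $r$-dense set $\{x_\alpha\}$ in $M$, and points $M_i\ni x_{\alpha,i}\to x_\alpha$. Both bundles are given by constant cocycles indexed by the pairs with $d(x_\alpha,x_\beta)<4r$. An isomorphism over $M$ is constant on each connected set $B_M(x_\alpha,7r)$, and one over $M_i$ is constant on each $B_{M_i}(x_{\alpha,i},7r)$. So each side of \eqref{eq:iso} says that the two cocycles are cohomologous.

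(1): The sections constructed in the proof of Theorem \ref{thm:main}(3) are sections of $\cP|_{M_i}$. Hence $\limsup_i\cE(\cP|_{M_i})\le\cE(P)$. Conversely, take sections of $\cP|_{M_i}$ with bounded energy. A subsequence of their projections converges to a map $u$. The systole functions are bounded away from zero, so Lemma \ref{lem:bundle} applies with $K=M$. By \eqref{eq:iso}, $P(u)\cong P$. Lemma \ref{lem:lsc} now gives $\cE(P)\le E(u)\le\mu(M)$, which proves the convergence. For minimizing sections equality holds throughout, so $\tilde u$ is minimizing and $\mu=e(u)\,m$.

(2): By (1) and \eqref{eq:iso}, $\limsup_i\cE_k(M_i)\le\cE_k(M)$. Conversely, suppose that for infinitely many $i$ there are $k$ pairwise non-isomorphic bundles over $M_i$ having sections of energy at most $\Lambda$. By Lemma \ref{lem:sys}(2), their systole functions are bounded away from zero. By Lemmas \ref{lem:bundle} and \ref{lem:lsc}, along a subsequence they are the restrictions of extensions of $k$ bundles over $M$, each with $\cE\le\Lambda$. These are pairwise non-isomorphic by \eqref{eq:iso}. Thus $\cE_k(M)\le\Lambda$.
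\end{proof}

\begin{rem}
Assertion (2) fails whenever $\pi_1(Y)$ has torsion. In Theorem \ref{thm:ex}(1), $\cE_2(M_i)$ is bounded for $\kappa=0$. For $\kappa=+\infty$ it diverges by Lemma \ref{lem:sys}(1), although the limit space is the same.
\end{rem}

Let $Y$ be an arbitrary closed Riemannian manifold with torsion-free fundamental group. Theorem \ref{thm:main} determines the limit functional on all branched maps and on all continuous maps. For the remaining Sobolev maps our proof needs (Q).

\begin{prob}
Does Corollary \ref{cor:tf} hold for every closed Riemannian manifold with torsion-free fundamental group, whatever its Dehn function?
\end{prob}

\end{document}
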